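\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Xn}[1]{X^{[#1]}}
\newcommand{\HT}{H_{S^1}}
\newcommand{\HTc}{H_{S^1,c}}
\newcommand{\JP}[1]{P_{#1}^{(\alpha)}}
\newcommand{\JJ}[1]{J_{#1}^{(\alpha)}}

\begin{document}
\title[Nakajima's realization of Jack polynomials]
{A Short Proof of Nakajima's Realization of Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack polynomials, Hilbert scheme}
\subjclass{Primary 14C05, 05E05}
\maketitle

\section{Introduction}

The Jack polynomials $\JP\lambda$ arise by orthogonalizing the monomial
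symmetric functions $m_\lambda$ for an inner product which depends on a
parameter $\alpha$. Nakajima \cite{Jack} found them in the geometry of
Hilbert schemes. Let $\alpha$ be a positive integer, $X$ the total
space of $\cO_{\mathbb P^1}(-\alpha)$, and $C$ the zero section. He
identified the symmetric functions of degree $n$ with the middle
homology of the Hilbert scheme $\Xn n$ in such a way that power sums
act by creation operators, the inner product is $(-1)^n$ times the
intersection pairing, and $m_\lambda$ is the class of a subvariety
$L^\lambda C$. His main result \cite[Theorem~6.6, Corollary~6.10]{Jack}
says that $\JP\lambda$ is then the normalized class $F_\lambda$ of a
fixed point $Z_\lambda$ of a circle action. Our aim is to give a short
proof of all these statements (Theorems~\ref{thm:pairing}
and~\ref{thm:main}).

The original proof obtains the identification and the pairing from the
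Heisenberg commutation relations, the constant in them computed in
\cite{ES2}, and G\"ottsche's formula. It obtains the triangularity by
describing $L^\lambda C$ through a Bia{\l}ynicki-Birula decomposition,
and it uses the character of the tangent space at $Z_\lambda$. Vasserot
\cite{Vas} and Li--Qin--Wang \cite{LQW} simplified the setting by
passing to the affine plane; see \cite{More} for a full account. That
version still rests on the Heisenberg relations, the decomposition and
the tangent character, together with the localization theorem. Another
route is to recognize the Calogero--Sutherland operator in Lehn's
formula \cite{Lehn} for the tautological divisor (see \cite[\S2]{OP}).
Lehn's formula is itself built on the Heisenberg relations.

We use none of these results. Let $E$ be the fiber of $X$ on which the
$Z_\lambda$ are supported. The divisor $C+\alpha E$ is cut out by an
invariant function, so that
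\begin{equation}\label{eq:divisor}
  [C]=-\alpha[E]
\end{equation}
in equivariant cohomology. Hence every symmetric function can be
represented by a cycle of subschemes supported on $C$, and also by a
cycle of subschemes supported on $E$. Up to sign, the basis
$\{g_\mu\}$ dual to $\{m_\mu\}$ becomes on $E$ the basis of elementary
symmetric functions. This has two consequences.
\begin{enumerate}
\item[(a)] In ordinary cohomology, $\pm g_\mu$ is a product of symmetric
powers of fibers. This product meets $L^\mu C$ transversally in one
point and misses the other $L^\lambda C$. That determines the pairing.
\item[(b)] The cycle for $m_\mu$ on $C$ misses $Z_\lambda$ unless
$\mu\ge\lambda$, and the cycle for $g_\mu$ on $E$ misses $Z_\lambda$
unless $\mu\le\lambda$. These two conditions determine the Jack
polynomial up to a scalar.
\end{enumerate}

About Hilbert schemes we quote only the theorems of Fogarty and
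Brian\c{c}on, which are already needed to define the objects in the
statement. About Jack polynomials we quote only their definition and
the agreement \eqref{eq:normal} of the two usual normalizations of the
integral form. The latter takes the place of the tangent character in
fixing the scalar in (b).

Several ingredients are borrowed. The varieties $L^\lambda C$ are due
to Grojnowski \cite{Gr}. Proposition~\ref{prop:pieri} is Nakajima's
\cite[Theorem~4.6]{Jack}, and we prove it by a shortened form of his
local calculation. Symmetric powers of two transversal curves are used
in \cite[Chapter~9]{Lecture}, following \cite{Gr}, to find the constant
in the Heisenberg relations; (a) is a variant which makes the relations
unnecessary. The proportionality of the classes of the two axes appears
in \cite{LQW}. The model for (b) is Haiman's characterization of the
modified Macdonald polynomials by two triangularity conditions and a
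normalization \cite[Proposition~2.6]{Hai}. What appears to be new is the
observation that \eqref{eq:divisor} yields both (a) and (b) directly.

\section{Preliminaries}

We fix notation for symmetric functions and equivariant cohomology.
Coefficients are rational throughout; tensoring with $\C$ gives the
statements of \cite{Jack}.

\subsection{Symmetric Functions}
We follow \cite{Mac}. Let $\Lambda=\bigoplus\Lambda^n$ be the ring of
symmetric functions, with its bases $m_\lambda$, $e_\lambda$,
$h_\lambda$, $p_\lambda$. We write $l(\lambda)$ for the length of a
partition, $\lambda'$ for its conjugate, and $\le$ for the dominance
order. Conjugation reverses this order, and
\begin{equation}\label{eq:em}
  e_\mu\in\operatorname{span}\{m_\nu\mid\nu\le\mu'\}.
\end{equation}
The inner product is
$\langle p_\lambda,p_\mu\rangle
=\delta_{\lambda\mu}z_\lambda\alpha^{l(\lambda)}$, where $z_\lambda$ is
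the order of the centralizer of a permutation of cycle type $\lambda$.
It is positive definite. Define a ring automorphism $\omega_\alpha$ and
functions $g_\mu$ by
\[
  \omega_\alpha p_i=(-1)^{i-1}\alpha p_i,\qquad
  g_\mu=\omega_\alpha^{-1}e_\mu .
\]
One sees on power sums that $\langle f,\omega_\alpha^{-1}g\rangle$ does
not depend on $\alpha$. For $\alpha=1$ we have $g_\mu=h_\mu$, which is
dual to $m_\mu$. Hence for every $\alpha$
\begin{equation}\label{eq:dual}
  \langle m_\lambda,g_\mu\rangle=\delta_{\lambda\mu}.
\end{equation}

The Jack polynomials are the mutually orthogonal functions of the form
$\JP\lambda=m_\lambda+\sum_{\mu<\lambda}u^{(\alpha)}_{\lambda\mu}m_\mu$.
Their integral forms are
\[
  \JJ\lambda=c_\lambda\JP\lambda,\qquad
  c_\lambda=\prod_{s\in\lambda}\bigl(\alpha a(s)+l(s)+1\bigr),
\]
where $a(s)=\lambda_j-k$ and $l(s)=\lambda'_k-j$ for the box $s=(j,k)$.
For $|\lambda|=n$ this normalization is equivalent to
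\begin{equation}\label{eq:normal}
  \text{the coefficient of $m_{(1^n)}$ in $\JJ\lambda$ is $n!$}
\end{equation}
(\cite[Theorems~1.1 and~5.6]{Sta}, \cite[VI.10]{Mac}).

\begin{Lemma}\label{lem:char}
Let $|\lambda|=n$. Then $K\in\Lambda^n$ equals $\JJ\lambda$ provided that
\begin{enumerate}
\item $\langle m_\mu,K\rangle=0$ unless $\mu\ge\lambda$,
\item $\langle g_\mu,K\rangle=0$ unless $\mu\le\lambda$,
\item $\langle g_{(1^n)},K\rangle=n!$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:dual}, $K=\sum_\mu\langle g_\mu,K\rangle m_\mu$. So $K$
lies in the span of the $m_\mu$ with $\mu\le\lambda$, and it is
orthogonal to the hyperplane spanned by those with $\mu<\lambda$. The
same holds for $\JJ\lambda$. Thus the two are proportional, and they
are equal by (3) and \eqref{eq:normal}.
\end{proof}

\subsection{Equivariant Cohomology}
All our circle actions extend to algebraic actions of $\C^*$. We write
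$\HT^*(pt)=\Q[u]$, where $u$ is the Euler class of the representation
of weight one. An invariant cycle of codimension $k$ on a nonsingular
variety $M$ has a class in $\HT^{2k}(M)$, which restricts to zero at any
fixed point outside the cycle. A compact cycle also has a class in the
compactly supported group $\HTc^{2k}(M)$, and there is a $\Q[u]$-linear
integration $\int\colon\HTc^*(M)\to\Q[u]$. The Gysin sequence reads
\begin{equation}\label{eq:gysin}
  H^{k-1}(M)\to\HT^{k-2}(M)\xrightarrow{\ u\ }\HT^k(M)\to H^k(M).
\end{equation}
Finally, if $Y$ has pure dimension $d$, its irreducible components form
a basis of the Borel--Moore homology $H^{lf}_{2d}(Y)$, and also of the
equivariant version of this group. An equivariant identity in this top
degree may therefore be checked after forgetting the action.

\section{Subschemes Supported on a Curve}

In this section we attach to each curve in $X$ and each symmetric
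function a cycle on the Hilbert scheme, and show that its class depends
only on the class of the curve. Curves are always nonsingular,
connected and closed in $X$.

Let $\pi\colon\Xn n\to S^nX$ be the Hilbert--Chow morphism, which is
proper. The variety $\Xn n$ is nonsingular and irreducible of dimension
$2n$ \cite{Fog}, and for $n\ge1$ the fiber $\pi^{-1}(n[x])$ is
irreducible of dimension $n-1$ \cite{Bri}.

For a curve $D$ and a partition $\lambda$ of $n$, let $L^\lambda D$ be
the closure of the set of $Z$ such that $\pi(Z)=\sum\lambda_j[y_j]$
with distinct $y_j\in D$. It is irreducible of dimension
$l(\lambda)+\sum(\lambda_j-1)=n$. These varieties are the components of
$\pi^{-1}(S^nD)$, so we may \emph{define} an isomorphism
\[
  \Phi_D\colon\Lambda^n\to H^{lf}_{2n}\bigl(\pi^{-1}(S^nD)\bigr),
  \qquad m_\lambda\mapsto[L^\lambda D].
\]
We also write $\Phi_D(f)$ for the cohomology class of this cycle on
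$\Xn n$, and for its equivariant class if $D$ is invariant. Note that
$\Phi_D(e_n)=[D^{[n]}]$, since $e_n=m_{(1^n)}$. For pairwise disjoint
curves, taking unions of subschemes gives product cycles
$\Phi_{D_1}(f_1)\times\dots\times\Phi_{D_N}(f_N)$.

We shall compute in just one kind of chart. Take distinct points
$y_1,\dots,y_r\in D$, and coordinates $(v,w)$ centered at each of them
with $D=\{w=0\}$. For nonnegative integers $\mu=(\mu_1,\dots,\mu_r)$ with
sum $n$, let $Z(\mu)$ be the subscheme with ideal $(w^{\mu_j},v)$ at
$y_j$. If $Z$ is close to $Z(\mu)$, then $1,w,\dots,w^{\mu_j-1}$ is
still a basis of the functions on the part of $Z$ near $y_j$. That part
therefore has the ideal
\begin{equation}\label{eq:chart}
  \bigl(A_j(w),\ v-B_j(w)\bigr),\qquad
  \text{$A_j$ monic of degree $\mu_j$,\quad $\deg B_j<\mu_j$},
\end{equation}
and the coefficients of the $A_j$ and $B_j$ are coordinates on $\Xn n$.
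In this chart $\pi^{-1}(S^nD)$ is the submanifold
$\{A_j=w^{\mu_j}\text{ for all }j\}$, and all its members have
multiplicities $\mu_1,\dots,\mu_r$. Hence $L^\lambda D$ coincides there
with this submanifold if $\lambda$ is the decreasing rearrangement of
$\mu$, and misses the chart otherwise.

Next we recall the creation operators. For $i>0$ let
\[
  Q=\{(Z',Z,x)\in\Xn{n+i}\times\Xn n\times X\mid
      Z\subset Z',\ \pi(Z')=\pi(Z)+i[x]\},
\]
with projections $q_1,q_2,q_3$, of which $q_1$ is proper. The part of
$Q$ where $x\notin Z$ has dimension $2n+i+1$. The part where $x$ has
multiplicity $k>0$ in $Z$ has dimension at most
$2(n-k)+2+(k-1)+(k+i-1)=2n+i$. So $Q$ has a fundamental class $[Q]$ of
complex dimension $2n+i+1$. For cohomology classes $\gamma$ on $X$ and
$\varphi$ on $\Xn n$, ordinary or equivariant, put
\[
  P_\gamma[-i]\,\varphi
  =q_{1*}\bigl((q_2^*\varphi\cup q_3^*\gamma)\cap[Q]\bigr).
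\]
This is linear in $\gamma$. We abbreviate $P_{[D]}$ to $P_D$.
Translating the parts of $Z$ and $Z'$ near $x$ shows that $q_3$ is
locally a product projection. Thus $q_3^*[D]\cap[Q]=[q_3^{-1}D]$, and
$P_C[-i]$ is the operator of \cite{Jack}. If $\varphi$ is the class of a
subvariety $L$, the same formula, taken with supports, gives a
Borel--Moore class on $q_1(q_2^{-1}L\cap q_3^{-1}D)$. The following
identities are meant in this refined sense.

\begin{Proposition}\label{prop:pieri}
We have $P_D[-i]\,\Phi_D(f)=\Phi_D(p_if)$ as cycles. More generally,
for pairwise disjoint curves, $P_{D_k}[-i]$ acts on
$\Phi_{D_1}(f_1)\times\dots\times\Phi_{D_N}(f_N)$ by replacing $f_k$
with $p_if_k$.
\end{Proposition}

\begin{proof}
Let $|\lambda|=n$. The class $P_D[-i][L^\lambda D]$ lies in the top
homology of $\pi^{-1}(S^{n+i}D)$. So it is a combination of the
$[L^\mu D]$, and the coefficient of $[L^\mu D]$ can be read off near
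$Z(\mu)$.

The subschemes of \eqref{eq:chart} correspond to the monic divisors of
$A_j$. Hence the points of $Q$ over $Z(\mu)$ are the triples
$(Z(\mu),Z(\nu),y_j)$, where $\mu_j\ge i$ and $\nu$ is obtained from
$\mu$ by lowering $\mu_j$ by $i$. Such a point lies in
$q_2^{-1}(L^\lambda D)$ exactly when $\nu$ rearranges to $\lambda$.
Suppose that it does. Let $(A'_k,B'_k)$ and $(A_k,B_k)$ be the
coordinates of $Z'$ and $Z$, and put $\tau=w(x)$. Near our point, $Q$ is
given by $(A'_k,B'_k)=(A_k,B_k)$ for $k\ne j$ and
\[
  A'_j=(w-\tau)^iA_j,\qquad B_j=B'_j\bmod A_j,\qquad v(x)=B'_j(\tau).
\]
It is thus a manifold of dimension $2n+i+1$ with coordinates
$(A_k,B'_k)_k$ and $\tau$. The equations of $L^\lambda D\times D$ are
$A_k=w^{\nu_k}$ for all $k$ and $\tau=0$. They fix some of these
coordinates and leave the $B'_k$ free. So the intersection is
transversal, $q_1$ maps it isomorphically onto $L^\mu D$ near $Z(\mu)$,
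and our point contributes $1$.

The coefficient of $[L^\mu D]$ is therefore the number of $j$ for which
$\nu$ rearranges to $\lambda$. This is also the coefficient of the
monomial $x^\mu$ in $(\sum_jx_j^i)\,m_\lambda$, which proves the first
assertion. The second has the same proof: the points on the other
curves behave like the $y_k$ with $k\ne j$.
\end{proof}

Starting from $1\in H^0(\Xn0)$, we obtain
\begin{equation}\label{eq:power}
  \Phi_D(p_\lambda)=P_D[-\lambda_1]P_D[-\lambda_2]\cdots1 .
\end{equation}
If $D$ is invariant, this holds in equivariant cohomology too, because
Proposition~\ref{prop:pieri} is an identity in top degree.

\section{The Zero Section and the Fibers}

We now compare the cycles on $C$ with those on a fiber, and deduce the
intersection pairing. Write $X$ as the quotient of
$(\C^2\setminus\{0\})\times\C$ by
$(z_0,z_1,\xi)\sim(sz_0,sz_1,s^{-\alpha}\xi)$, $s\in\C^*$. As in
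\cite{Jack}, let $S^1$ act by
\[
  t\cdot[z_0,z_1,\xi]=[z_0,t^{-1}z_1,t^\alpha\xi].
\]
The curves $C=\{\xi=0\}$ and $E=\{z_1=0\}$ are invariant. The regular
function $z_1^\alpha\xi$ on $X$ is invariant and has divisor
$C+\alpha E$. This proves \eqref{eq:divisor}.

\begin{Lemma}\label{lem:key}
If $|\mu|=n$, then $\Phi_C(g_\mu)=(-1)^n\Phi_E(e_\mu)$ in
$\HT^{2n}(\Xn n)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:divisor} and \eqref{eq:power},
\[
  \Phi_C(p_\lambda)=(-\alpha)^{l(\lambda)}\Phi_E(p_\lambda)
  =(-1)^n\Phi_E(\omega_\alpha p_\lambda).
\]
So $\Phi_C=(-1)^n\Phi_E\,\omega_\alpha$ on $\Lambda^n$. Apply this to
$g_\mu$.
\end{proof}

\begin{Theorem}\label{thm:pairing}
\textup{(1)} The map $\Phi_C\colon\Lambda^n\to H_{2n}(\Xn n)$ is an
isomorphism. It sends $p_\lambda$ to
$P_C[-\lambda_1]P_C[-\lambda_2]\cdots1$ and $m_\lambda$ to
$[L^\lambda C]$. Moreover $H^k(\Xn n)=0$ for $k>2n$.

\textup{(2)} The intersection pairing is
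$\Phi_C(f)\cdot\Phi_C(g)=(-1)^n\langle f,g\rangle$.
\end{Theorem}

\begin{proof}
(1) Choose a hermitian metric on the line bundle. Scaling the fibers
gives a deformation retraction of $\Xn n$ onto the compact set of
subschemes supported in the closed disc bundle of radius $\varepsilon$.
As $\varepsilon\to0$ these sets decrease to $\pi^{-1}(S^nC)$. By
continuity of cohomology, the inclusion of this compact $n$-dimensional
variety in $\Xn n$ induces isomorphisms in cohomology, hence in
homology. Now (1) follows from the definition of $\Phi_C$ and
\eqref{eq:power}.

(2) Let $\mu=(\mu_1,\dots,\mu_N)$ be a partition of $n$, and take
distinct fibers $E_1,\dots,E_N$. They all have the class $[E]$ in
$H^2(X)$, so $P_{E_k}[-i]=P_E[-i]$ on ordinary cohomology. Therefore
\[
  \Phi_E(f_1\cdots f_N)=\Phi_{E_1}(f_1)\times\dots\times\Phi_{E_N}(f_N)
\]
in ordinary cohomology. Indeed, we may assume that the $f_k$ are
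products of power sums, and then by Proposition~\ref{prop:pieri} both
sides are obtained from $1$ by the same operators. In particular
$\Phi_E(e_\mu)$ is the class of
\[
  Y=E_1^{[\mu_1]}\times\dots\times E_N^{[\mu_N]}.
\]
Use the chart \eqref{eq:chart} for $D=C$, with $\{y_j\}=C\cap E_j$ and
$E_j=\{v=0\}$ near $y_j$. The only member of $Y$ supported on $C$ is
$Z(\mu)$. Near it, $Y$ is given by $B_j=0$ for all $j$, the variety
$L^\mu C$ is given by $A_j=w^{\mu_j}$ for all $j$, and the other
$L^\lambda C$ are absent. Hence
$[L^\lambda C]\cdot[Y]=\delta_{\lambda\mu}$. By Lemma~\ref{lem:key} this
says $\Phi_C(m_\lambda)\cdot\Phi_C(g_\mu)=(-1)^n\delta_{\lambda\mu}$,
and \eqref{eq:dual} gives (2).
\end{proof}

\section{Restriction to Fixed Points}

It remains to restrict our classes to the monomial ideals. Let
$U\cong\C^2$ be the invariant open set of points $[1,z,\xi]$. In it, $C$
and $E$ are the axes $\xi=0$ and $z=0$. For a partition $\lambda$ of
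$n$, let $Z_\lambda\in U^{[n]}$ be the fixed point with ideal
\[
  (\xi^{\lambda_1},\ z\xi^{\lambda_2},\ z^2\xi^{\lambda_3},\ \dots,\
   z^{l(\lambda)}),
\]
and let $i_\lambda$ be its inclusion in $\Xn n$. The next lemma is the
easy half of Gerstenhaber's description of degenerations of nilpotent
matrices \cite{Ger}.

\begin{Lemma}\label{lem:rank}
If $Z_\lambda\in L^\mu C$, then $\lambda\le\mu$. If
$Z_\lambda\in L^\mu E$, then $\lambda'\le\mu$.
\end{Lemma}

\begin{proof}
Suppose $Z\in U^{[n]}$ and $\pi(Z)=\sum\mu_j[y_j]$ with distinct
$y_j\in C$. Then $\cO_Z$ is a product of rings of dimensions $\mu_j$ in
which $\xi$ is nilpotent. So multiplication by $\xi^k$ on $\cO_Z$ has
rank at most
\[
  \sum_j\max(\mu_j-k,0)=n-(\mu'_1+\dots+\mu'_k).
\]
This is a closed condition, so it holds on all of
$L^\mu C\cap U^{[n]}$. At $Z_\lambda$ the rank is exactly
$n-(\lambda'_1+\dots+\lambda'_k)$. Hence $\lambda'\ge\mu'$, that is,
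$\lambda\le\mu$. The second statement follows by exchanging $z$
and $\xi$.
\end{proof}

\begin{Proposition}\label{prop:restrict}
For $f\in\Lambda^n$ we have
$i_\lambda^*\Phi_C(f)=u^n\langle f,\JJ\lambda\rangle$.
\end{Proposition}

\begin{proof}
There is a unique $K_\lambda\in\Lambda^n$ with
$i_\lambda^*\Phi_C(f)=u^n\langle f,K_\lambda\rangle$ for all $f$. By
Lemma~\ref{lem:key},
\begin{equation}\label{eq:coeff}
  \langle m_\mu,K_\lambda\rangle=u^{-n}\,i_\lambda^*[L^\mu C],\qquad
  \langle g_\mu,K_\lambda\rangle=(-u)^{-n}\,i_\lambda^*\Phi_E(e_\mu).
\end{equation}
We check the conditions of Lemma~\ref{lem:char}. If the first number is
nonzero, then $Z_\lambda\in L^\mu C$, so $\mu\ge\lambda$ by
Lemma~\ref{lem:rank}. If the second is nonzero, then \eqref{eq:em} gives
$Z_\lambda\in L^\nu E$ for some $\nu\le\mu'$. So
$\lambda'\le\nu\le\mu'$, that is, $\mu\le\lambda$.

For the third condition we restrict to $U$. This commutes with the
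creation operators, since $Z'\subset U$ forces $Z\subset U$ and
$x\in U$. On $U$ we have $[E]=-u$. For $i=1$ the map $q_1$ onto
$U^{[k]}$ has degree $k$, so $P_E[-1]$ sends the unit class of
$U^{[k-1]}$ to $-ku$. By \eqref{eq:power}, the class
$\Phi_E(e_{(1^n)})=\Phi_E(p_1^n)$ restricts to $n!\,(-u)^n$ on
$U^{[n]}$. Hence $\langle g_{(1^n)},K_\lambda\rangle=n!$.
\end{proof}

To state the main theorem, we recall how a class
$\psi\in\HTc^{4n}(\Xn n)$ determines a middle homology class. By
\eqref{eq:gysin} and Theorem~\ref{thm:pairing}(1), the image of $\psi$
in $\HT^{4n}(\Xn n)$ is $u^n\gamma$ for a unique
$\gamma\in\HT^{2n}(\Xn n)$. Forgetting the action, we get an element of
$H^{2n}(\Xn n)$. As the intersection pairing is nondegenerate, this
element is the Poincar\'e dual of a unique $\rho(\psi)\in H_{2n}(\Xn n)$.
The cycles $\Phi_C(f)$ are compact, and
\begin{equation}\label{eq:rho}
  \int\Phi_C(f)\cup\psi=u^n\int\Phi_C(f)\cup\gamma
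  =u^n\,\bigl(\Phi_C(f)\cdot\rho(\psi)\bigr),
\end{equation}
because the middle integral has degree zero and so can be computed
without the action. In particular $\rho$ kills the radical of the form
$\int\psi\cup\psi'$ on $\HTc^{4n}(\Xn n)$. The induced map on the
quotient is the identification used in \cite[Theorem~6.6]{Jack}.
Nakajima's class is
\[
  F_\lambda=\rho\left(i_{\lambda*}
   \frac1{\prod_{s\in\lambda}(-\alpha a(s)-l(s)-1)}\right)
  =\frac{(-1)^n}{c_\lambda}\,\rho(i_{\lambda*}1).
\]
(By \cite{ES}, the denominator is $u^{-n}$ times the Euler class of a
half of the tangent space at $Z_\lambda$, and \cite{Jack} writes it in
both ways.)

\begin{Theorem}\label{thm:main}
For every partition $\lambda$ we have $F_\lambda=\Phi_C(\JP\lambda)$.
\end{Theorem}

\begin{Corollary}
The classes $F_\lambda$ are mutually orthogonal for the intersection
pairing, and
$F_\lambda=[L^\lambda C]+\sum_{\mu<\lambda}u^{(\alpha)}_{\lambda\mu}[L^\mu C]$.
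\end{Corollary}

\begin{proof}[Proof of the theorem and the corollary]
Take $\psi=i_{\lambda*}1$ in \eqref{eq:rho}. By the projection formula
the left side is $i_\lambda^*\Phi_C(f)$. So
Proposition~\ref{prop:restrict} and Theorem~\ref{thm:pairing}(2) give
\[
  \Phi_C(f)\cdot F_\lambda
  =\frac{(-1)^n}{c_\lambda}\langle f,\JJ\lambda\rangle
  =\Phi_C(f)\cdot\Phi_C(\JP\lambda)
\]
for all $f\in\Lambda^n$. The pairing is nondegenerate, and the theorem
follows. The corollary is the definition of $\JP\lambda$, transported
by Theorem~\ref{thm:pairing}.
\end{proof}

Finally, we recover the two by-products noted in \cite{Jack}. The first
is the existence of Jack polynomials. We verified the three conditions
of Lemma~\ref{lem:char} for $K_\lambda$ without assuming it. They show
that
\[
  \langle K_\lambda,K_\nu\rangle
  =\sum_{\nu\le\mu\le\lambda}
   \langle g_\mu,K_\lambda\rangle\langle m_\mu,K_\nu\rangle .
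\]
This vanishes unless $\nu\le\lambda$, hence by symmetry unless
$\nu=\lambda$. Since $K_\lambda\ne0$, the case $\nu=\lambda$ shows that
the leading coefficient $\langle g_\lambda,K_\lambda\rangle$ is nonzero.
Dividing by it gives $\JP\lambda$.

The second is integrality. The coefficient of $m_\mu$ in $\JJ\lambda$
is the second number in \eqref{eq:coeff}. Now $\Phi_E(e_\mu)$ is an
integral cycle on $(\C^2)^{[n]}$ which does not depend on $\alpha$ and
is invariant under the two-dimensional torus. Its equivariant
restriction to $Z_\lambda$ is thus a form of degree $n$ with integer
coefficients in the two weights, which we have specialized to $-u$ and
$\alpha u$. So the coefficient agrees with a fixed element of
$\Z[\alpha]$ at all positive integers. Being a rational function of
$\alpha$, it lies in $\Z[\alpha]$.

\end{document}
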